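# Automorphisms of C\*-algebras cannot be classified by representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupini proved that the automorphisms of a separable C\*-algebra without continuous trace are not classifiable by countable structures up to unitary equivalence. Under the same hypothesis we exclude a much larger class of invariants. It contains countable structures, measure classes, unitary equivalence classes of arbitrary operators and representations, and countable combinations of these. We also give explicit lower bounds. The relation $c_0$ reduces to unitary equivalence if and only if the algebra has an outer derivation, and $\ell^1(\ell^\infty_n)$ reduces to it whenever the algebra is not type I. The nonclassification proof replaces turbulence by an obstruction based on expander graphs.

## 1. Introduction

Throughout, $A$ is a separable C\*-algebra. Automorphisms and derivations are *inner* if they are implemented in the multiplier algebra $M(A)$. Let $E_A$ denote unitary equivalence, the coset relation of $\operatorname{Inn}(A)$ in the Polish group $\operatorname{Aut}(A)$. Let $E_A^0$ be its restriction to the closure $\overline{\operatorname{Inn}}(A)$. Borel reducibility is written $\le_B$.

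We write $c_0$ and $\ell^p$ also for the relations $s-t\in c_0$ and $s-t\in\ell^p$ on $[0,1]^{\mathbb N}$. The relation $\ell^1(\ell^\infty_n)$ on $\prod_{n\ge1}[0,1]^n$ is given by $\sum_n\|s_n-t_n\|_\infty<\infty$. Clearly $\ell^1\le_B\ell^1(\ell^\infty_n)$.

### Previous results

- If $A$ does not have continuous trace, then $E_A$ is not smooth (Phillips [Ph]), and $E_A^0$ is not classifiable by countable structures (Lupini [L1]). Lupini's proof uses a homomorphism from a turbulent relation, which is not shown to be a reduction.
- For unital $A$, Lupini [L2] studies the Borel class of $\operatorname{Inn}(A)$. This group is $F_\sigma$ exactly when all derivations are inner. In the other case, the lower bound used there is $E_0^{\mathbb N}$, which lies strictly below $c_0$.
- Continuous-trace algebras were treated by Bergfalk, Lupini and Panagiotopoulos [BLP] using definable Čech cohomology.
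- Wang [W] recently proved that $c_0$ does not reduce to measure equivalence. He also proved that measure equivalence lies strictly below unitary equivalence of bounded operators.

The turbulent relations $\ell^1$ and $\ell^2$ do reduce to measure equivalence (see [W]). So turbulence alone cannot exclude spectral or representation-theoretic invariants.

### New results

A *Polish $G$-space* is a Polish space with a continuous action of a Polish group $G$.

**Definition 1.1.** A Polish $G$-space is *superreflexive* if, for every orbit $\Omega$ and every identity neighbourhood $V\subseteq G$, there is a map $\Psi$ from $\Omega$ to a superreflexive Banach space such that:

- **(S1)** for every $\varepsilon>0$ there is an identity neighbourhood $W$ with $\|\Psi(wy)-\Psi(y)\|\le\varepsilon$ for all $w\in W$ and $y\in\Omega$;
- **(S2)** if $y,y'\in\Omega$ and $\|\Psi(y')-\Psi(y)\|<1$, then $y'\in Vy$.

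No measurability of $\Psi$ and no uniformity across orbits is required.

**Theorem A.** *The following are equivalent.*

1. *$A$ has continuous trace.*
2. *$E_A$ is classifiable by countable structures.*
3. *$E_A^0$ is Borel reducible to the orbit relation of a superreflexive Polish $G$-space.*

*In particular, if $A$ does not have continuous trace, then its approximately inner automorphisms have no Borel complete invariant consisting of countably many countable structures, measure classes, $\ell^p$-cosets ($p<\infty$), and unitary equivalence classes of bounded operators or of representations of separable C\*-algebras on separable Hilbert spaces.*

The new implication is (3)⇒(1), which contains the main theorem of [L1]. We claim no novelty for (1)⇒(2) (compare [BLP]), but include a short proof.

**Theorem B.**

1. *$c_0\le_B E_A$ if and only if $A$ has an outer derivation.*
2. *If $A$ is not type I, then $\ell^1(\ell^\infty_n)\le_B E_A$.*

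*The reductions can be taken continuous, with values in $\overline{\operatorname{Inn}}(A)$. If $A$ does not have continuous trace, at least one of them exists.*

The next theorem shows that neither the bound $c_0$ nor the exponent $1$ can be improved.

**Theorem C.**

1. *If $A$ is the unitization of $c_0(\mathbb N,M_2)$, then $E_A$ is Borel bireducible with $c_0$.*
2. *Let $A$ be simple, unital and infinite-dimensional, and let $1\le p<\infty$. Then $\ell^p\le_B E_A$ if and only if $p=1$. Moreover, $E_A$ and unitary equivalence of irreducible representations of $A$ are Borel incomparable.*

We also show that $c_0$ does not reduce to unitary equivalence of bounded operators (Corollary 3.5). This strengthens Wang's theorem on measure equivalence.

Standard facts about Baire category and Polish groups are taken from [Ke].

## 2. Superreflexive actions

**Proposition 2.1.** *The following are superreflexive.*

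(a) *Every Polish $G$-space with $G$ a closed subgroup of $S_\infty$.*

(b) *The translation action of $\ell^p$ on $\mathbb R^{\mathbb N}$, for $1\le p<\infty$.*

(c) *The action of $U(\mathcal H)$ by simultaneous conjugation on sequences of contractions on a separable Hilbert space $\mathcal H$, with the strong-\* topology.*

(d) *Countable products of superreflexive actions, with the product group acting.*

Unitary equivalence of operators, unitary equivalence of representations, and measure equivalence all reduce to the relation in (c).

*Proof.* (a) Choose an open subgroup $V_0\subseteq V$. Send $y$ to the member of an orthonormal family indexed by the set $V_0y$.

(b) Identify an orbit with $\ell^p$. For $p>1$, use a multiple of the identity. For $p=1$, use a multiple of the map
$$h\mapsto(1_{(-\infty,h_n]}-1_{(-\infty,0]})_n\in L^2(\mathbb N\times\mathbb R),$$
which takes square roots of distances.

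(d) An identity neighbourhood contains one that restricts only finitely many coordinates. Take the $\ell^2$-sum of the corresponding maps.

(c) The idea is to use the Bures distance. Fix a sequence $y^0$, and let $M$ be the von Neumann algebra it generates. We may assume
$$V=\Big\{v:\sum_{i\le n}\|ve_i-e_i\|^2<\varepsilon^2\Big\}$$
with $e_1,\dots,e_n$ orthonormal. Let $N=M_n(M)$ act on $\mathcal H^n$. Its commutant is $M'$, acting diagonally.

For $y=uy^0u^*$, put $\xi_u=(u^*e_i)_{i\le n}$, and let $\varphi_y$ be its vector functional on $N$. This depends only on $y$, since $u$ is determined up to right multiplication by a unitary of $M'$. Let $\zeta_y$ be the vector representing $\varphi_y$ in the positive cone of the standard form of $N$. By [Ha, Lemma 2.10], $\|\zeta_y-\zeta_{y'}\|^2\le\|\varphi_y-\varphi_{y'}\|$. Therefore
$$\|\zeta_{vyv^*}-\zeta_y\|^2\le2\sqrt n\,\|\xi_{vu}-\xi_u\|=2\sqrt n\Big(\sum_{i\le n}\|ve_i-e_i\|^2\Big)^{1/2}.$$
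So $\Psi(y)=\zeta_y/\varepsilon$ satisfies (S1).

Now let $y'=u'y^0u'^*$ and suppose $\|\zeta_y-\zeta_{y'}\|<\varepsilon$. The maps $x\xi_u\mapsto x\zeta_y$ and $x\xi_{u'}\mapsto x\zeta_{y'}$, for $x\in N$, extend to partial isometries $S,S'$ intertwining the two actions of $N$. Thus $S'^*S$ is a contraction in $N'$, and
$$\langle S'^*S\xi_u,\xi_{u'}\rangle=\langle\zeta_y,\zeta_{y'}\rangle.$$
The vectors $\xi_u,\xi_{u'},\zeta_y,\zeta_{y'}$ all have norm $\sqrt n$. By the Russo–Dye theorem, the unit ball of $N'$ is the closed convex hull of its unitaries. Hence some unitary $w\in M'$ satisfies $\|w\xi_u-\xi_{u'}\|<\varepsilon$. Then $v=u'wu^*$ lies in $V$ and conjugates $y$ to $y'$. This is (S2). ∎

## 3. An obstruction from expanders

Let $\mathbb T=\mathbb R/\mathbb Z$. For $x\in\mathbb T^d$, let $|x|$ be the largest distance of a coordinate from $0$. Given positive integers $d_n$ and $1\le p<\infty$, put
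$$X=\prod_n\mathbb T^{d_n},\qquad H=\Big\{h\in X:\|h\|:=\Big(\sum_n|h_n|^p\Big)^{1/p}<\infty\Big\}.$$
Then $X$ is compact, and $H$ is a Polish group under $\|\cdot\|$.

In this section $Y$ is a Polish $G$-space and $f:X\to Y$ is a Borel *homomorphism*, meaning that $f(x+h)\in Gf(x)$ for all $x\in X$ and $h\in H$.

**Theorem 3.1.** *Let $d_n=n$, and let $Y$ be superreflexive. Then there are $x,y\in X$ with $f(y)\in Gf(x)$ and $|x_n-y_n|=1/2$ for infinitely many $n$.*

The link between Borel reductions and metric embeddings goes back to [DH, Di]. The use of expanders to obstruct embeddings goes back to Linial–London–Rabinovich and Gromov. Our first lemma is a variant of Hjorth's orbit continuity lemma [Hj1].

**Lemma 3.2.** *For every identity neighbourhood $W\subseteq G$ and nonempty open $O\subseteq X$, there are a nonempty open $O'\subseteq O$ and $\delta>0$ with the following property. For each $q\in H$ with $\|q\|<\delta$, we have $f(z+q)\in Wf(z)$ for comeager many $z\in O'$.*

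*Proof.* Choose an open identity neighbourhood $W_0$ with $W_0W_0^{-1}\subseteq W$, and a dense sequence $(g_j)$ in $G$. The analytic sets
$$S_j=\{(x,h):f(x+h)\in W_0g_jf(x)\}$$
cover $X\times H$. So some $S_j$ is comeager in a nonempty open box $U\times B(h_0,2\delta)$ contained in $\{(x,h):x+h\in O\}$. Put $O'=U+B(h_0,\delta)$.

Let $\|q\|<\delta$. For comeager many $(x,h)\in U\times B(h_0,\delta)$, both $(x,h)$ and $(x,h+q)$ lie in $S_j$. For these pairs, $z=x+h$ satisfies $f(z+q)\in W_0W_0^{-1}f(z)$. This condition on $z$ is analytic, and addition is a continuous open map from $U\times B(h_0,\delta)$ onto $O'$. Hence the condition holds on a comeager subset of $O'$. ∎

Say that $f$ **collapses** if the following holds. For every open identity neighbourhood $V$, nonempty open $O\subseteq X$ and $N\in\mathbb N$, there are

- an element $q\in X$ supported at a single coordinate $n>N$, with $|q_n|=1/2$, and
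- a nonempty open set $O^*$ with $O^*\cup(O^*+q)\subseteq O$,

such that $f(z+q)\in Vf(z)$ for comeager many $z\in O^*$.

**Lemma 3.3.** *If $f$ collapses, there are $x,y\in X$ with $f(y)\in Gf(x)$ and $|x_n-y_n|=1/2$ infinitely often.*

*Proof.* Fix a complete compatible metric on $G$. Choose dense open sets $C_k\subseteq X$ such that $f$ is continuous on $C=\bigcap_{k\ge0}C_k$. We construct $p_k\in X$ and decreasing nonempty open sets $O_k\subseteq X$ and $N_k\subseteq G$ such that
$$R_k=\{z\in O_k:z+p_k\in C,\ f(z+p_k)\in N_kf(z)\}$$
is comeager in $O_k$. Once $R_k$ is defined, fix dense open subsets $D_{k,j}$ of $O_k$ with $\bigcap_jD_{k,j}\subseteq R_k$. Start with $p_0=0$, $O_0=X$ and $N_0=G$.

Given stage $k$, cover $N_k$ by countably many open sets $N'$, each having an open identity neighbourhood $V$ such that $VN'\subseteq N_k$ and $\operatorname{diam}(VN')<2^{-k}$. For one of them, the analytic condition $f(z+p_k)\in N'f(z)$ holds on a comeager subset of a nonempty open set $O\subseteq O_k$.

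Apply collapsing to $V$ and $O+p_k$. This gives $q$, supported beyond the support of $p_k$, and $O^*$. Put $p_{k+1}=p_k+q$ and $N_{k+1}=VN'$. For comeager many $z\in O^*-p_k$,
$$f(z+p_{k+1})\in Vf(z+p_k)\subseteq N_{k+1}f(z).$$
Choose a nonempty open $O_{k+1}\subseteq O^*-p_k$ with
$$\overline{O_{k+1}}\subseteq O_k\cap\bigcap_{i,j\le k}D_{i,j},\qquad \overline{O_{k+1}}+p_{k+1}\subseteq(O_k+p_k)\cap C_k.$$

By compactness there is $x\in\bigcap_kO_k$. Let $y=x+\lim_kp_k$. The two inclusions give $x\in R_k$ for all $k$, and $y\in C$. Write $f(x+p_k)=g_kf(x)$ with $g_k\in N_k$. The sequence $(g_k)$ is Cauchy, so it converges to some $g\in G$. Continuity of $f$ on $C$ gives $f(y)=gf(x)$. ∎

We use the existence of super-expanders, due to Lafforgue [La]; see also [MN, Theorem 1.1]. There are finite graphs $\Gamma_m$ of uniformly bounded degree, with $|\Gamma_m|\to\infty$, such that for each superreflexive space $B$ there is $\gamma>0$ with
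$$\frac1{|\Gamma_m|^2}\sum_{a,b\in\Gamma_m}\|\psi(a)-\psi(b)\|^2\le\gamma\max_{a\sim b}\|\psi(a)-\psi(b)\|^2\tag{3.1}$$
for all $m$ and all $\psi:\Gamma_m\to B$. Here $a\sim b$ denotes adjacency. For Hilbert spaces, ordinary expanders suffice.

**Lemma 3.4.** *Under the hypotheses of Theorem 3.1, $f$ collapses.*

*Proof.* Fix $V,O,N$. Call an identity neighbourhood $W$ *good* for an orbit $\Omega$ if the following holds for every $m$. Whenever $\phi:\Gamma_m\to\Omega$ satisfies $\phi(b)\in W\phi(a)$ for all $a\sim b$, at least half of all pairs $(a,b)$ satisfy $\phi(b)\in V\phi(a)$.

Every orbit has a good $W$ in a fixed countable neighbourhood base. Indeed, take $\Psi$ from Definition 1.1, and take $W$ from (S1) with $\varepsilon^2=1/(2\gamma)$. By (3.1) and Markov's inequality, at least half of the pairs have $\|\Psi\phi(a)-\Psi\phi(b)\|<1$. Now apply (S2).

Thus, for some $W$, the set $Z$ of those $z\in O$ for which $W$ is good for $Gf(z)$ is nonmeager. After shrinking $O$, we may assume that $Z$ is nonmeager in every nonempty open subset of $O$. This step does not need the Baire property.

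Take $O'$ and $\delta$ from Lemma 3.2. We may assume that $O'$ depends only on the first $N'\ge N$ coordinates. Since the degrees are bounded, there is $m$ such that more than half of the pairs in $\Gamma_m$ have graph distance $d(a,b)\ge1/\delta$. Fix $n>\max(N',|\Gamma_m|)$ and define
$$\iota(a)=\big(\min\{\tfrac12,\tfrac\delta2d(a,c)\}\big)_{c\in\Gamma_m}.$$
Pad this vector with zeros to get a point of $\mathbb T^n$, and regard it as an element of $X$ supported at $n$. Then:

- $O'+\iota(a)=O'$;
- $\|\iota(a)-\iota(b)\|<\delta$ if $a\sim b$;
- $\|\iota(a)-\iota(b)\|=1/2$ if $d(a,b)\ge1/\delta$, as the coordinate $c=a$ shows.

For comeager many $z\in O'$, the map $\phi(a)=f(z+\iota(a))$ therefore satisfies $\phi(b)\in W\phi(a)$ on all edges. If also $z\in Z$, then some pair with $d(a,b)\ge1/\delta$ satisfies
$$f(z+\iota(b))\in Vf(z+\iota(a)).$$
There are finitely many pairs, so one pair works for nonmeager many $z\in O'$. The condition is analytic, so it holds on a comeager subset of some nonempty open $O''\subseteq O'$. Take $O^*=O''+\iota(a)$ and $q=\iota(b)-\iota(a)$. ∎

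Lemmas 3.3 and 3.4 prove Theorem 3.1. From now on, fix a bi-Lipschitz embedding $\kappa:\mathbb T\to[0,1]^2$.

**Corollary 3.5.** *Neither $c_0$ nor $\ell^1(\ell^\infty_n)$ is Borel reducible to the orbit relation of a superreflexive Polish $G$-space.*

*Proof.* Take $d_n=n$ and $p=1$. Applying $\kappa$ coordinatewise maps $X$ into $\prod_n[0,1]^{2n}$. Concatenating the blocks gives a map into $[0,1]^{\mathbb N}$. Inserting zero blocks instead gives a map into $\prod_n[0,1]^n$.

In either case, the images of $x$ and $y$ are equivalent if $x-y\in H$, and inequivalent if $|x_n-y_n|\not\to0$. Composing with a reduction would contradict Theorem 3.1. ∎

## 4. Reducing $c_0$

Fix a dense sequence $(a_i)$ in the unit ball of $A$. A bounded net $(y_\lambda)$ is *central* if $\|[y_\lambda,a]\|\to0$ for all $a\in A$. Convergence of states means weak\* convergence. We use four standard facts.

**(F1)** A pure state vanishing on the kernel of an irreducible representation $\pi$ is a limit of vector states of $\pi$. The map from pure states to $\operatorname{Prim}A$ is open [Dix, 3.4.1, 3.4.11]. Consequently, if $\pi_n,\rho$ are irreducible and $\ker\pi_n\to\ker\rho$, then every vector state of $\rho$ has the form $\lim_n\varphi_n$, where $\varphi_n$ is a vector state of $\pi_n$.

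**(F2)** Let $\rho_0,\dots,\rho_n$ be pairwise inequivalent irreducible representations, and let $\lambda_0,\dots,\lambda_n\in[0,1]$. There is a central net of positive contractions $y\in A$ with $\rho_j(y)\to\lambda_j1$ strongly for each $j$. To see this, approximate the corresponding central element of $A^{**}$ by Kaplansky's theorem. The commutators tend weakly to zero in $A$, so convex combinations make them tend to zero in norm (compare [AP, Lemma 1.1]).

**(F3)** Every closed ideal $I$ has an approximate unit $(e_k)$ of positive contractions that is central in $A$ and satisfies $e_{k+1}e_k=e_k$ (see [Pe, 3.12.14]). If $\pi$ is irreducible and $\pi(I)\ne0$, then $\pi(e_k)\to1$ strongly.

**(F4)** If states of $A$ converge to a state, then their canonical extensions converge at every element of $M(A)$.

**Definition 4.1.** A *witness* for $A$ consists of a closed ideal $I$, a central sequence $(y_n)$ of positive contractions in $A$, irreducible representations $\pi_n$ with $\pi_n(I)\ne0$, and vector states $\varphi_n,\psi_n$ of $\pi_n$, such that:

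- both $(\varphi_n)$ and $(\psi_n)$ converge to states vanishing on $I$;
- $\varphi_n(y_n)\to1$ and $\psi_n(y_n)\to0$.

As in [L1], we exponentiate an orthogonal central sequence. The two sequences of states let us decide exactly which of the resulting automorphisms are equivalent.

**Proposition 4.2.** *If $A$ has a witness, then $c_0$ reduces continuously to $E_A^0$.*

*Proof.* Take $(e_k)$ for $I$ from (F3). We choose $k_1<l_1<k_2<l_2<\cdots$ and $n_1<n_2<\cdots$, and put
$$x_m=(e_{l_m}-e_{k_m})\,y_{n_m}\,(e_{l_m}-e_{k_m}).$$
These are pairwise orthogonal positive contractions in $I$, and $x_m\le1-e_{k_m}$. At stage $m$, make the choices in this order.

1. Choose $k_m$ so large that all $e_k$ with $k\ge k_m$ nearly commute with $a_1,\dots,a_m$, and $\psi_{n_j}(1-e_{k_m})<2^{-m}$ for $j<m$.
2. Choose $n=n_m$ so large that $y_n$ nearly commutes with $a_1,\dots,a_m$, and that $\varphi_n(e_{k_m})$, $\psi_n(e_{k_m})$, $1-\varphi_n(y_n)$, $\psi_n(y_n)$ and $\sum_{j<m}\psi_n(x_j)$ are small.
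3. Choose $l_m$ so large that $\varphi_n(1-e_{l_m})$ and $\psi_n(1-e_{l_m})$ are small.

Then $\pi_n(e_{l_m}-e_{k_m})$ nearly fixes the vectors defining $\varphi_n$ and $\psi_n$. Taking the errors small enough and relabelling $n_m$ as $m$, we obtain
$$\|[x_m,a_i]\|\le2^{-m}\ \ (i\le m),\qquad\varphi_m(x_m)\to1,\qquad\sum_j\psi_m(x_j)\to0.\tag{4.1}$$

For $r\in[-1,1]^{\mathbb N}$, put
$$\alpha_r=\lim_m\operatorname{Ad}\exp\Big(i\sum_{j\le m}r_jx_j\Big).$$
By (4.1), these inner automorphisms and their inverses converge on each $a_i$, uniformly in $r$. So $r\mapsto\alpha_r$ is a continuous map into $\overline{\operatorname{Inn}}(A)$. For $s,t\in[0,1]^{\mathbb N}$ we have $\alpha_s^{-1}\alpha_t=\alpha_{t-s}$.

The automorphism $\alpha_r$ is implemented by $\exp(ih_r)$, where $h_r=\sum_jr_jx_j\in A^{**}$. If $r_j\to0$, then $h_r\in A$, so $\alpha_r$ is inner.

Conversely, suppose $\alpha_r=\operatorname{Ad}u$ with $u\in M(A)$. By irreducibility, $\pi_m(u)=\lambda_m\exp(i\pi_m(h_r))$ with $|\lambda_m|=1$. Orthogonality gives
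$$(h_r-r_m)^2\le4(1-x_m),\qquad h_r^2\le\sum_jx_j.$$
Together with (4.1), this yields
$$\varphi_m(u)-\lambda_me^{ir_m}\to0,\qquad\psi_m(u)-\lambda_m\to0.$$
By (F4), both $\varphi_m(u)$ and $\psi_m(u)$ converge. Hence $e^{ir_m}$ converges. If infinitely many $r_m$ vanish, it follows that $r_m\to0$.

Therefore $t\mapsto\alpha_{(t_1,0,t_2,0,\dots)}$ is the required reduction. ∎

Call $A$ **split** if it is a $c_0$-direct sum $A_0\oplus\bigoplus_iA_i$, where $A_0$ has continuous trace and each $A_i$ is simple and nonelementary. Either part may be absent. Elliott [El] and Akemann–Pedersen [AP, Theorem 3.9] proved that *all derivations of $A$ are inner if and only if $A$ is split*. The following case analysis is modelled on theirs.

**Proposition 4.3.** *If $A$ has no witness, then $A$ is split.*

*Proof.* **Step 1: $\operatorname{Prim}A$ is $T_1$.** Otherwise there are primitive ideals $P\subsetneq I$. Let $\pi$ be irreducible with kernel $P$. By (F1), some vector states $\varphi_n$ of $\pi$ converge to a pure state vanishing on $I$.

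Take $(e_k)$ for $I$ from (F3). Choose $k(n)\ge n$ such that $y_n=e_{k(n)}$ satisfies $\varphi_n(y_n)>1-1/n$. Then choose $j(n)\ge n$ such that $\psi_n=\varphi_{j(n)}$ satisfies $\psi_n(y_n)<1/n$. This is a witness, a contradiction. Thus all primitive ideals are maximal.

**Step 2: $\operatorname{Prim}A$ is Hausdorff, and $A/P$ is elementary for nonisolated $P$.** Suppose that $\rho,\rho'$ are inequivalent irreducible representations with kernels $P,P'$, possibly equal. Suppose also that a sequence $P_n\notin\{P,P'\}$ converges to both $P$ and $P'$. We construct a witness.

Let $I=P\cap P'$, and let $\pi_n$ be irreducible with kernel $P_n$. Since $P_n$ is prime and $P,P'$ are maximal, $\pi_n(I)\ne0$. Take vector states $\varphi$ of $\rho$ and $\psi$ of $\rho'$. By (F1), there are vector states $\varphi_n\to\varphi$ and $\psi_n\to\psi$ of $\pi_n$. By (F2), there is a central sequence of positive contractions with $\varphi(y_k)\to1$ and $\psi(y_k)\to0$. Passing to a subsequence of $(\pi_n,\varphi_n,\psi_n)$ gives a witness.

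If distinct points $P,P'$ had no disjoint neighbourhoods, second countability and the $T_1$ property would provide such a sequence $P_n$. So $\operatorname{Prim}A$ is Hausdorff. Taking $P=P'$ nonisolated shows that $A/P$ has only one irreducible representation up to equivalence. It is therefore elementary, by Rosenberg's theorem.

**Step 3: Fell's condition holds at every nonisolated $P$.** Write $a(Q)$ for the image of $a$ in $A/Q$. Since $\operatorname{Prim}A$ is Hausdorff, each function $Q\mapsto\|a(Q)\|$ is continuous. Fix matrix units $(e_{ij})$ for $A/P$. By continuity and functional calculus, $e_{11}$ has a positive lift $b$ such that $b(Q)$ is a nonzero projection for all $Q$ near $P$.

We claim that $\pi(b)$ has rank one for every irreducible $\pi$ with kernel sufficiently near $P$. Otherwise there are irreducible $\pi_n$, with kernels $P_n\to P$ and $P_n\ne P$, such that $\pi_n(b)$ is a projection of rank at least two. Choose orthonormal vectors $\xi_n,\eta_n$ in its range, with vector states $\varphi_n,\psi_n$.

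Define the state $\varphi$ by $e_{11}a(P)e_{11}=\varphi(a)e_{11}$. Since $\|(bab-\varphi(a)b)(P_n)\|\to0$, both $\varphi_n$ and $\psi_n$ converge to $\varphi$. By Kadison's transitivity theorem, there are positive contractions $h_n\in b(P_n)(A/P_n)b(P_n)$ with $h_n\xi_n=\xi_n$ and $h_n\eta_n=0$.

Let $D=\prod_n(A/P_n)/\bigoplus_n(A/P_n)$. The natural map $A\to D$ has kernel $P$, so we regard $A/P$ as a subalgebra of $D$. The class $h$ of $(h_n)$ lies in $e_{11}De_{11}$. The positive contraction
$$w=\sum_{i\le N}e_{i1}he_{1i}$$
commutes with $e_{ij}$ for $i,j\le N$, and $e_{11}we_{11}=h$.

Given $k$, we can thus choose $N$ with $\|[w,a_i(P)]\|<1/k$ for $i\le k$. Lift $w$ to a sequence of positive contractions $w_n\in A/P_n$. For some $n=n(k)>n(k-1)$,
$$\|[w_n,a_i(P_n)]\|<1/k\ \ (i\le k),\qquad\varphi_n(w_n)>1-1/k,\qquad\psi_n(w_n)<1/k.$$
Lift this $w_n$ to a positive contraction in $A$. The commutator estimates persist on a neighbourhood of $P_n$. Using the Dauns–Hofmann theorem, multiply the lift by a continuous $[0,1]$-valued function that is supported in this neighbourhood and equals $1$ at $P_n$. Call the result $y_k$.

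The sequence $(y_k)$ is central. With $I=P$ and the subsequence $n(k)$, it forms a witness. This contradiction proves the claim.

**Step 4.** Let $U$ be the set of points having a neighbourhood on which some fixed $b\in A_+$ is a rank-one projection in every irreducible representation. The set $U$ is open. It contains all nonisolated points, and all isolated points with elementary quotient. So its complement is open and discrete, and
$$A=A_U\oplus\bigoplus_{P\notin U}A/P,$$
where $A_U$ is the ideal corresponding to $U$. The other summands are simple and nonelementary.

The image of every irreducible representation of $A_U$ contains the compact operators, so such a representation is determined by its kernel. Thus $A_U$ has Hausdorff spectrum and satisfies Fell's condition. It therefore has continuous trace [Dix, 4.5.4]. ∎

## 5. Reducing $\ell^1(\ell^\infty_n)$

**Proposition 5.1.** *If $A$ is not type I, then $\ell^1(\ell^\infty_n)$ reduces continuously to $E_A^0$.*

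*Proof.* By Glimm's theorem (see [Pe, §6.8]), $A$ has infinitely many pairwise inequivalent irreducible representations $\pi=\rho_0,\rho_1,\dots$ with a common kernel. We build a tree of vectors for $\pi$, in the spirit of Glimm's construction.

Put $\varepsilon_n=2^{-n}/100$. Let $\Sigma_n$ be the set of sequences $\sigma$ with $\sigma(k)\in\{0,\dots,k\}$ for all $k\ge1$ and $\sigma(k)=0$ for $k>n$. Let $\Sigma=\bigcup_n\Sigma_n$. Write $\sigma|n\in\Sigma_n$ for the truncation of $\sigma$. For $t\in[0,1]^n$, set $t(0)=0$.

**The construction.** For each $n$ we choose pairwise orthogonal positive contractions $h_{n,1},\dots,h_{n,n}\in A$, and put
$$v_n(t)=\exp\Big(i\sum_{j=1}^nt(j)h_{n,j}\Big)\qquad(t\in[0,1]^n).$$
For $0\le j\le n$, let $\mathcal O_{n,j}$ be the set of states $\omega$ with
$$\max_{t\in[0,1]^n}\omega\big(|v_n(t)-e^{it(j)}|^2\big)<\varepsilon_n^2.$$
It is weak\* open in the state space. We also choose unit vectors $\xi_\sigma$ for $\pi$, indexed by $\sigma\in\Sigma$, with vector states $\omega_\sigma$. The requirements at stage $n$ are:

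- **(a)** $\|[v_n(t),c]\|\le\varepsilon_n$ for all $t$ and all $c$ in the norm-compact set consisting of the elements $a_i$ and $w^*a_iw$, where $i\le n$ and $w=v_1(t_1)\cdots v_{n-1}(t_{n-1})$ with $t_k\in[0,1]^k$;
- **(b)** $\omega_\sigma\in\mathcal O_{k,\sigma(k)}$ for $\sigma\in\Sigma_n$ and $k\le n$;
- **(c)** $|\omega_\sigma(a_i)-\omega_{\sigma|(n-1)}(a_i)|<\varepsilon_n$ for $\sigma\in\Sigma_n$ and $i\le n$.

Start with any unit vector $\xi_0$. At stage $n$, for $\tau\in\Sigma_{n-1}$, let $\mathcal U_\tau$ be the set of states $\omega\in\bigcap_{k<n}\mathcal O_{k,\tau(k)}$ with $|\omega(a_i)-\omega_\tau(a_i)|<\varepsilon_n$ for $i\le n$. It is an open neighbourhood of $\omega_\tau$. By (F1), it contains a vector state $\omega'_{\tau,j}$ of $\rho_j$ for each $1\le j\le n$. Put $\omega'_{\tau,0}=\omega_\tau$.

Apply (F2) with $\lambda_j=j/n$. Choose disjointly supported continuous functions $g_1,\dots,g_n:[0,1]\to[0,1]$ with $g_j(0)=0$ and $g_j(j/n)=1$. The nets $g_j(y)$ are central, and $\rho_l(g_j(y))\to\delta_{lj}1$ strongly for $0\le l\le n$. Taking $h_{n,j}=g_j(y)$ far enough along the net gives (a), and also $\omega'_{\tau,j}\in\mathcal O_{n,j}$ for all $\tau$ and $j$.

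Let $\sigma\in\Sigma_n$, with $\sigma|(n-1)=\tau$ and $\sigma(n)=j$. If $j=0$, then $\sigma=\tau$, and we keep $\xi_\tau$. If $j\ge1$, apply (F1) to $\omega'_{\tau,j}$ to find a vector state $\omega_\sigma$ of $\pi$ in $\mathcal U_\tau\cap\mathcal O_{n,j}$. This gives (b) and (c).

**The map.** For $t\in\prod_n[0,1]^n$, put $w_n(t)=v_1(t_1)\cdots v_n(t_n)$. By (a), both $\operatorname{Ad}w_n(t)$ and its inverse converge on each $a_i$, uniformly in $t$. Hence
$$\alpha_t=\lim_n\operatorname{Ad}w_n(t)$$
defines a continuous map into $\overline{\operatorname{Inn}}(A)$.

Suppose $\sum_n\|t_n-s_n\|_\infty<\infty$. By orthogonality, the unitaries $u_n=w_n(t)w_n(s)^*$ satisfy
$$\|u_n-u_{n-1}\|=\|v_n(t_n)v_n(s_n)^*-1\|\le\|t_n-s_n\|_\infty.$$
They converge in norm to a unitary multiplier $u$, and $\alpha_t=\operatorname{Ad}u\circ\alpha_s$.

**The converse.** By (a) and (b), $\|\pi((v_n(t_n)-1)a_i)\xi_0\|\le2\varepsilon_n$ for $n\ge i$. Thus $\pi(w_n(t))$ converges strongly to an isometry $W_t$ with $W_t\pi(a)=\pi(\alpha_t(a))W_t$. Its range is $\pi(A)$-invariant, so $W_t$ is unitary. Write $t[\sigma]=\sum_kt_k(\sigma(k))$. Telescoping (b) gives
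$$\|W_t\xi_\sigma-e^{it[\sigma]}\xi_\sigma\|\le1/100\qquad(\sigma\in\Sigma).$$

Suppose $\alpha_s^{-1}\alpha_t=\operatorname{Ad}u$ with $u\in M(A)$. After multiplying $u$ by a scalar, $W_s^*W_t=\pi(u)$. With $r=t-s$, we get
$$|\omega_\sigma(u)-e^{ir[\sigma]}|\le2/100\qquad(\sigma\in\Sigma).$$

If $\sigma|N=0$, then (c) gives $|\omega_\sigma(a_i)-\omega_0(a_i)|\le2^{-N}$ for $i\le N$. By (F4), there is therefore $N$ such that $|\omega_\sigma(u)-\omega_0(u)|\le1/100$ whenever $\sigma|N=0$. For all such $\sigma$,
$$|e^{ir[\sigma]}-1|\le5/100.$$

This estimate applies also to every truncation of $\sigma$. The numbers $r[\sigma|n]$ start at $0$, change by at most $1$ at each step, and stay within $1/10$ of $2\pi\mathbb Z$. Hence $|r[\sigma]|\le1/10$.

For $N<k\le N'$, choose $\sigma(k)\in\{0,\dots,k\}$ first to maximize $r_k$, and then to minimize it. Since $r_k(0)=0$, we obtain $\sum_{N<k\le N'}\|r_k\|_\infty\le1/5$. This holds for all $N'$, so $\sum_k\|t_k-s_k\|_\infty<\infty$. ∎

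## 6. Upper bounds, and proofs of Theorems A and B

Let $s$ be a Borel selector for the left cosets of the closed subgroup $\overline{\operatorname{Inn}}(A)$ [Ke, 12.17]. The map $\alpha\mapsto(s(\alpha),s(\alpha)^{-1}\alpha)$ shows that
$$E_A\le_B(=_{\operatorname{Aut}(A)})\times E_A^0.\tag{6.1}$$

**Lemma 6.1.** *If $A$ has continuous trace, then $E_A$ is classifiable by countable structures.*

*Proof.* Exhaust the spectrum by compact sets $K_n\subseteq\operatorname{int}K_{n+1}$, and let $B_n$ be the corresponding quotients of $A$. For a separable continuous-trace algebra with compact spectrum, the inner automorphisms form a closed subgroup [RR, Theorem 0.8]. So each $\alpha\in\overline{\operatorname{Inn}}(A)$ induces an inner automorphism $\operatorname{Ad}u_n(\alpha)$ of $B_n$. We may take $u_n$ Borel, since a continuous homomorphism of Polish groups has a Borel right inverse on its image.

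Put
$$z_n(\alpha)=u_n(\alpha)^*\,(u_{n+1}(\alpha)|_{K_n}).$$
This is a central unitary multiplier, hence an element of $Z_n=C(K_n,S^1)$. Define an endomorphism $\partial$ of $\prod_nZ_n$ by $(\partial c)_n=c_n(c_{n+1}|_{K_n})^{-1}$.

Unitary multipliers of $A$ correspond to sequences of unitary multipliers of the $B_n$ that are compatible under restriction. So $\beta^{-1}\alpha$ is inner exactly when, for some $c\in\prod_nZ_n$, the sequence $c_nu_n(\beta)^*u_n(\alpha)$ is compatible. This says that $z(\alpha)z(\beta)^{-1}=\partial c$.

Every sequence $(e^{if_n})$ with $f_n\in C(K_n,\mathbb R)$ lies in the image of $\partial$. Indeed, take $c_n=e^{ig_n}$, where $g_1=0$ and $g_{n+1}$ is a real continuous extension of $g_n-f_n$. We may therefore test the condition in the product of the countable discrete groups $\Lambda_n=Z_n/\exp(iC(K_n,\mathbb R))$.

Thus $E_A^0$ reduces to the orbit relation of $\prod_n\Lambda_n$ acting on itself through $\partial$. This group is a closed subgroup of $S_\infty$, so the relation is classifiable by countable structures. Now apply (6.1). ∎

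**Lemma 6.2.** *If $A$ is simple, then $E_A$ is $F_\sigma$.*

*Proof.* Choose nonzero positive contractions $e,b\in A$ with $eb=b$. Let $S$ be the set of positive norm-one elements of $\overline{bAb}$. Kishimoto's lemma [Ki, Lemma 1.1] gives $\inf_{x\in S}\|xa\alpha(x)\|=0$ for every outer automorphism $\alpha$ and every $a\in A$. On the other hand, if $\alpha=\operatorname{Ad}u$, then $\|x(eu^*)\alpha(x)\|=1$ for all $x\in S$. Hence
$$\operatorname{Inn}(A)=\bigcup_i\bigcap_{x\in S}\{\alpha:\|xa_i\alpha(x)\|\ge1/2\},$$
which is $F_\sigma$. ∎

Let $H_0\subseteq\mathbb T^{\mathbb N}$ be the group of null sequences, with the supremum metric. The next lemma is of a standard kind.

**Lemma 6.3.** *Let $F$ be an equivalence relation on a Polish space that is $F_\sigma$ or classifiable by countable structures. Every Borel homomorphism $f$ from the coset relation of $H_0$ to $F$ maps a comeager set into one class.*

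*Proof.* The second case follows from Hjorth's turbulence theorem [Hj1, Chapter 3], because the action of $H_0$ on $\mathbb T^{\mathbb N}$ is turbulent.

Suppose $F=\bigcup_kF_k$ with each $F_k$ closed. Let $Q$ be the countable group of finitely supported rational points. Choose a $Q$-invariant comeager set $C$ on which $f$ is continuous. For some $k$, the condition $(f(x),f(x+h))\in F_k$ holds on a comeager subset of a nonempty open box $U\times B(h_0,\varepsilon)\subseteq\mathbb T^{\mathbb N}\times H_0$. We may assume $h_0\in Q$, and that $x,x+h\in C$ on this comeager subset.

Suppose $x\in U$ and $\sup_n|(y-x-h_0)_n|\le\varepsilon/2$. Truncating $y-x-h_0$ shows that $(x,y)$ is a limit of pairs $(x',x'+h)$ with $(x',h)$ in that comeager subset. If $x,y\in C$, it follows that $(f(x),f(y))\in F_k$. Translating by elements of $Q$, we conclude that
$$x,y\in C\ \text{ and }\ \sup_n|x_n-y_n|\le\varepsilon/2\quad\Longrightarrow\quad f(x)\,F\,f(y).$$

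Fix an integer $m\ge1/\varepsilon$. Every $z\in\mathbb T^{\mathbb N}$ equals $mz'$ for some $z'$ with $\sup_n|z'_n|\le\varepsilon/2$. For comeager many $x$, all of $x,x+z',\dots,x+mz'$ lie in $C$, so $f(x)\,F\,f(x+z)$. By the Kuratowski–Ulam theorem, some $x$ satisfies this for comeager many $z$. ∎

**Proof of Theorem B.** Part (2) is Proposition 5.1. If $A$ has an outer derivation, then it is not split, and Propositions 4.3 and 4.2 give the reduction of $c_0$.

If all derivations are inner, then $A=A_0\oplus\bigoplus_iA_i$ is split. An approximately inner automorphism preserves each summand, and it is inner exactly when all its restrictions are. By (6.1) and Lemmas 6.1 and 6.2, $E_A$ reduces to a countable product of relations covered by Lemma 6.3.

The coset relation of $H_0$ reduces to $c_0$ through $\kappa$. If $c_0\le_BE_A$, then Lemma 6.3, applied in each coordinate, would make a coset of the proper subgroup $H_0$ comeager. This is impossible, and (1) follows.

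Finally, a split algebra without continuous trace has a simple nonelementary summand, so it is not type I. ∎

**Proof of Theorem A.** The implication (1)⇒(2) is Lemma 6.1, and (2)⇒(3) follows from Proposition 2.1(a). If (1) fails, then by Theorem B either $c_0$ or $\ell^1(\ell^\infty_n)$ reduces to $E_A^0$. By Corollary 3.5, (3) fails. The last assertion follows from Proposition 2.1. ∎

## 7. Sharpness: proof of Theorem C

**Part (1).** The algebra $A$ consists of the sequences in $M_2$ that converge to a scalar. It is type I and fails Fell's condition at infinity. So $c_0\le_BE_A$ by Theorem B.

Its approximately inner automorphisms are the sequences $(g_n)\in PU(2)^{\mathbb N}$, and such a sequence is inner exactly when $g_n\to1$. Embedding the compact group $PU(2)$ topologically in a finite-dimensional cube gives $E_A^0\le_Bc_0$. Equality on $[0,1]^{\mathbb N}$ reduces to $c_0$ by repeating each coordinate infinitely often. Also $c_0\times c_0\le_Bc_0$, by interleaving. Now (6.1) gives $E_A\le_Bc_0$.

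**Part (2).** The algebra is not type I, so $\ell^1\le_BE_A$. Let $p>1$. We use Section 3 with $d_n=1$, and with $G=U(A)$ acting on $\operatorname{Aut}(A)$ by $u\cdot\alpha=\operatorname{Ad}u\circ\alpha$. The coset relation of $H$ reduces to $\ell^p$ through $\kappa$. By Lemma 3.3, it therefore suffices to show that every Borel homomorphism $f:X\to\operatorname{Aut}(A)$ collapses.

For a unitary $u$, let $\nu(u)=\operatorname{dist}(u,S^1\cdot1)$, and let $\theta(u)$ be the diameter of $\operatorname{sp}(u)$ in arc length. Both are continuous on $U(A)/S^1$. We have $\nu(uv)\le\nu(u)+\nu(v)$ and $\nu\le\theta$. Also, $\nu(u)<1/10$ implies $\theta(u)<1/4$.

If $(v_n)$ is a central sequence of unitaries and $\theta(u),\theta(v_n)<1/4$, then along any free ultrafilter $\mathcal V$,
$$\lim_{\mathcal V}\theta(v_nu)\ge\theta(u)+\lim_{\mathcal V}\theta(v_n).\tag{7.1}$$
Indeed, $v=(v_n)$ commutes with $A$ in the ultrapower $A_{\mathcal V}$. Since $A$ is simple, the induced map $C(\operatorname{sp}v)\otimes A\to A_{\mathcal V}$ is injective. Hence $\operatorname{sp}(vu)=\operatorname{sp}(v)\operatorname{sp}(u)$. Spectra of unitaries pass to ultralimits, which gives (7.1).

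Suppose collapsing fails for $V,O,N$, where $V\supseteq\{u:\|u-1\|<\eta\}$. Shrinking $O$ and increasing $N$ preserves this failure. So we may assume that $O$ depends only on the first $N$ coordinates, and that the conclusion of Lemma 3.2 holds on $O$ for $W=\{u:\|u-1\|<1/10\}$ and some $\delta>0$.

Let $Q$ be the group of finitely supported rational points supported beyond $N$. For $q\in Q$, define the Borel map $u(\cdot,q):X\to U(A)/S^1$ by
$$f(z+q)=\operatorname{Ad}u(z,q)\circ f(z).$$
It satisfies the cocycle identity $u(z,q+q')=u(z+q,q')u(z,q)$. Write $t\mathbf e_n$ for the point with $n$-th coordinate $t$ and all others zero.

There is a $Q$-invariant comeager set $C\subseteq O$ on which $f$ and all the maps $u(\cdot,q)$ are continuous, and such that for $z\in C$ and $q\in Q$,
$$\theta(u(z,q))<\tfrac14\ \text{ if }\|q\|<\delta,\qquad\nu(u(z,\tfrac12\mathbf e_n))\ge\eta\ \text{ if }n>N.\tag{7.2}$$
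The second condition comes from the failure of collapsing.

Since $p>1$, we can choose $m$ such that $K=\lceil m/\eta\rceil$ satisfies $K^{1/p}/(2m)<\delta$. For $0\le k\le K$, we find $z_k\in C$ and $q_k\in Q$ such that $q_k$ has exactly $k$ nonzero coordinates, all equal to $1/(2m)$, and
$$\theta(u(z_k,q_k))\ge k\eta/(2m).$$
For $k=K$, this contradicts (7.2).

Start with $q_0=0$ and any $z_0\in C$. Given stage $k<K$, let $n$ lie beyond $N$ and the support of $q_k$. Split the translation by $\frac12\mathbf e_n$ into $m$ equal steps. By (7.2) and the cocycle identity, there is $0\le j_n<m$ such that, with $z^{(n)}=z_k+\frac{j_n}{2m}\mathbf e_n$, the element
$$v_n=u\big(z^{(n)}+q_k,\tfrac1{2m}\mathbf e_n\big)$$
satisfies $\nu(v_n)\ge\eta/m$.

As $n\to\infty$, we have $z^{(n)}\to z_k$ in $C$. Continuity gives $u(z^{(n)},q_k)\to u(z_k,q_k)$ and $\operatorname{Ad}v_n\to\mathrm{id}$, so $(v_n)$ is central. Moreover,
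$$u\big(z^{(n)},q_k+\tfrac1{2m}\mathbf e_n\big)=v_n\,u(z^{(n)},q_k).$$
By (7.1), for some $n$ we may take $z_{k+1}=z^{(n)}$ and $q_{k+1}=q_k+\frac1{2m}\mathbf e_n$. This completes the induction and proves $\ell^p\not\le_BE_A$.

Finally, Farah [Fa] proved that $\ell^2$ reduces to equivalence of pure states of any separable algebra that is not type I. By the GNS construction, it reduces to unitary equivalence of irreducible representations. That relation therefore does not reduce to $E_A$. Theorem A excludes a reduction in the other direction. ∎

**Remarks.** Neither lower bound in Theorem B holds for all algebras without continuous trace. The bound $c_0$ fails for simple algebras. The bound $\ell^1(\ell^\infty_n)$ fails for the algebra of Theorem C(1), because $\ell^1\not\le_Bc_0$ [Hj2].

Theorem A also cannot be extended to all actions of $U(\mathcal H)$. By [GP], every orbit relation of an abelian Polish group reduces to an orbit relation of $U(\mathcal H)$. This applies to $c_0$, and hence to the relation of Theorem C(1).

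## References

- [AP] C. A. Akemann, G. K. Pedersen, Central sequences and inner derivations of separable C\*-algebras, Amer. J. Math. 101 (1979).
- [BLP] J. Bergfalk, M. Lupini, A. Panagiotopoulos, Definable (co)homology, pro-torus rigidity, and (co)homological classification, arXiv:1909.03641.
- [Di] L. Ding, Borel reducibility and Hölder(α) embeddability between Banach spaces, arXiv:0912.1912.
- [Dix] J. Dixmier, C\*-algebras, North-Holland, 1977.
- [DH] R. Dougherty, G. Hjorth, Reducibility and nonreducibility between $\ell^p$ equivalence relations, Trans. Amer. Math. Soc. 351 (1999).
- [El] G. A. Elliott, Some C\*-algebras with outer derivations III, Ann. of Math. 106 (1977).
- [Fa] I. Farah, A dichotomy for the Mackey Borel structure, arXiv:0908.1943.
- [GP] S. Gao, V. Pestov, On a universality property of some abelian Polish groups, Fund. Math. 179 (2003).
- [Ha] U. Haagerup, The standard form of von Neumann algebras, Math. Scand. 37 (1975).
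- [Hj1] G. Hjorth, Classification and Orbit Equivalence Relations, Amer. Math. Soc., 2000.
- [Hj2] G. Hjorth, Actions by the classical Banach spaces, J. Symbolic Logic 65 (2000).
- [Ke] A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.
- [Ki] A. Kishimoto, Outer automorphisms and reduced crossed products of simple C\*-algebras, Comm. Math. Phys. 81 (1981).
- [La] V. Lafforgue, Un renforcement de la propriété (T), Duke Math. J. 143 (2008).
- [L1] M. Lupini, Unitary equivalence of automorphisms of separable C\*-algebras, Adv. Math. 262 (2014); arXiv:1304.3502.
- [L2] M. Lupini, Derivation length and automorphism length of unital C\*-algebras, arXiv:2508.21726.
- [MN] M. Mendel, A. Naor, Nonlinear spectral calculus and super-expanders, Publ. Math. IHÉS 119 (2014).
- [Pe] G. K. Pedersen, C\*-algebras and their Automorphism Groups, Academic Press, 1979.
- [Ph] J. Phillips, Outer automorphisms of separable C\*-algebras, J. Funct. Anal. 70 (1987).
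- [RR] I. Raeburn, J. Rosenberg, Crossed products of continuous-trace C\*-algebras by smooth actions, Trans. Amer. Math. Soc. 305 (1988).
- [W] R. Wang, Comparisons of benchmark equivalence relations, arXiv:2610.35025.
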